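\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Selection Rule of the Hall Conductance in Individual Random Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Electrons on a square lattice with a magnetic field and a random site potential are considered. Hatsugai, Ishibashi and Morita argued, with numerical support, that the Hall conductance of a single sample changes only by $\pm1$ as the randomness grows. We prove this {\it selection rule}, with probability one, for every continuous distribution of the site energies and every periodic cell with at least $2500$ sites on each side. It holds at all fillings and in arbitrarily weak fields. It also holds for sweeps of the field, and in the whole field--randomness phase diagram apart from finitely many points. Each transition is carried by a single Dirac cone, and the vortices of the Bloch functions have unit charge. The proof rests on the linear independence of the densities of Bloch states with different momenta or energies. A solvable example shows that some condition on the cell is necessary.
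\end{abstract}
\maketitle

Randomness both creates the plateaus of the quantum Hall effect and, when it is strong enough, destroys them. Each plateau is a phase labeled by an integer $\sigma_{xy}$, and a basic question is which phases can be neighbors. In the floating picture of Khmelnitskii and Laughlin \cite{float}, delocalized states cross the Fermi energy one at a time. The global phase diagram \cite{klz} accordingly allows only $\Delta\sigma_{xy}=\pm1$. Larger steps have been reported in experiments \cite{song} and in lattice simulations \cite{sheng}, and it has been argued that they reflect finite size or temperature \cite{huck}.

Hatsugai, Ishibashi and Morita \cite{him} separated the question into two parts. They proposed that each realization of the randomness obeys the selection rule, and that anomalous steps come from averaging over realizations. The first part was supported by numerical diagonalization and by the expectation that bands generically touch at one conical point.

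Some of this picture is established. Touching bands conserve their total Chern number \cite{ass}, and a conical touching transfers one unit \cite{simon,bell}. Drouot \cite{drouot}, sharpening the theorem of von Neumann and Wigner \cite{vnw}, proved that all touchings are conical for a generic three-parameter family of Hermitian matrices. There, every matrix element may be perturbed by an arbitrary smooth function of the momentum. A random potential is far more restricted: it changes only the diagonal, and in the same way at every momentum. It need not separate touchings at different momenta, and simultaneous cones are what produce large steps in clean lattices \cite{hk}. Indeed, we give below a small cell in which two touchings coincide in almost every sample. Genericity under a potential alone is known for other properties, such as the absence of flat bands on graphs \cite{fk} and the nondegeneracy of band edges in the continuum \cite{ty}. We know of no earlier proof of the selection rule.

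In this paper we prove the rule in the model of Ref.~\cite{him} for all sufficiently large cells, and extend it from sweeps of the randomness to the whole phase diagram of a sample. As in the work of Arnold and Colin de Verdi\`ere \cite{arnold}, the problem reduces to the linear independence of products of eigenfunctions; see Ref.~\cite{ag} for a related use on magnetic graphs. The new step is to show that this independence survives even when any seven site energies are tuned against it.

The cell is the torus $\Lambda=\mathbb Z_{L_1}\times\mathbb Z_{L_2}$, with $N=L_1L_2$ sites. The Bloch Hamiltonian is the $N\times N$ matrix
\[
H(\bm k)=T(\bm k)+V,\qquad V=V^0+Wf .
\]
Here $T(x,y)=e^{i\theta_{xy}}$ for nearest neighbors and is zero otherwise. Bonds crossing the cell boundary in direction $\mu$ carry the extra factor $e^{\pm ik_\mu}$. Potentials in $\mathbb R^N$ are identified with diagonal matrices. The vector $f$ is the sample, $W>0$ is the strength of the randomness, and $V^0$ is any fixed background ($V^0=0$ in Ref.~\cite{him}).

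Let $\lambda_1(\bm k)\le\dots\le\lambda_N(\bm k)$ be the bands. A {\it touching} is a pair $(\bm k,E)$ such that $E$ is a multiple eigenvalue of $H(\bm k)$. If there is none, each band has a Chern number $C_n$. The Hall conductance with $j$ electrons per cell, in units of $e^2/h$, is \cite{tknn}
\[
\sigma_j=C_1+\dots+C_j .
\]
When bands overlap in energy, $\sigma_j$ is the conductance of the torus averaged over boundary conditions. For any site $\alpha$, the zeros in $\bm k$ of the component $u_n(\bm k;\alpha)$ of the Bloch function are called {\it vortices}. Their winding numbers, or charges, add up to $C_n$.

Near a double eigenvalue, the two bands are described in a smooth orthonormal frame by a matrix $h_0+\bm h\cdot\bm\tau$, where $\bm\tau$ denotes the Pauli matrices. At the touching, $d\bm h\cdot\bm\tau$ is the traceless part of $P\,dH\,P$, with $P$ the eigenprojection. Along a path of Hamiltonians with parameter $t$, we call the touching a {\it Weyl point} if it is exactly double and
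\begin{equation}
\det\frac{\partial\bm h}{\partial(\bm k,t)}\ne0 . \label{weyl}
\end{equation}

For the field we use the string gauge of Ref.~\cite{him}. Thus $\theta_{xy}=2\pi\phi\,n_{xy}$, where the integers $n_{xy}=-n_{yx}$ have circulation one around every plaquette except one, called $S$. The field is uniform when $N\phi$ is an integer, and other values of $\phi$ interpolate between these uniform fields. We take $0<\phi<1/2$. The range $1/2<\phi<1$ follows by complex conjugation, and at $\phi=0,1/2$ time reversal makes $\sigma_j$ vanish.

We now state the results. Until the closing comments we assume
\[
L_1,L_2\ge2500 .
\]
``Generic'' means outside the zero set of some nonzero polynomial. A generic property of $f$ has probability one if the $f_x$ are independent and have no atoms, or if they have a joint density.

\medskip\noindent{\bf Theorem 1.} {\it Let $\Pi$ be the half-strip $0<\phi<1/2$, $W>0$, or a fixed line $\phi={\rm const}$ or $W={\rm const}$ in it. For generic $f$ the following hold.

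(a) If $\Pi$ is a line, touchings occur at only finitely many of its points. At each such point there is exactly one touching, and it is a Weyl point.

(b) If $\Pi$ is the half-strip, then, after finitely many points are removed, the points with a touching form a smooth one-dimensional submanifold. At each of its points there is exactly one touching. It is a Weyl point for every path that crosses the submanifold transversally.

(c) At each of these crossings, if bands $j$ and $j+1$ touch, then
\[
\Delta\sigma_j=\Delta C_j=-\Delta C_{j+1}=\pm1 ,
\]
and all other $\sigma_n$ and $C_n$ are unchanged.}

\medskip\noindent{\bf Theorem 2.} {\it For fixed $\phi$ and generic $V$, no bands touch, and every vortex of every component of every band has charge $\pm1$.}
\medskip

Two touchings have six free coordinates, $(\bm k_1,E_1)$ and $(\bm k_2,E_2)$, and a sweep supplies a seventh. We must therefore show that prescribing both touchings imposes eight conditions on $V$. This is the role of the next lemma. Fix $\phi$ and two distinct pairs $p_i=(\bm k_i,E_i)$, and put
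\[
A_i=T(\bm k_i)+V-E_i,\qquad i=1,2 .
\]

\noindent{\bf Lemma 1.} {\it Let $X$ be a set of seven sites and let $\alpha\in X$. For almost every choice of $V$ outside $X$, and every choice of $V$ on $X$, the following holds. If $M_1,M_2$ are Hermitian $N\times N$ matrices, each $A_iM_i$ vanishes outside row $\alpha$, and
\begin{equation}
M_1(x,x)+M_2(x,x)=0\quad\mbox{for all }x\in\Lambda, \label{diag}
\end{equation}
then $M_1=M_2=0$.}
\medskip

\noindent{\it Proof.} The solutions of $A_i\psi=0$ outside $X$ depend on few parameters. We show that Eq.~(\ref{diag}) gives enough independent equations for them, by gaining one equation from every three columns of the lattice.

{\it Step 1: preparation.} Let $\kappa_i$ be the vertical component of $\bm k_i$. Exchanging the axes if necessary, we may assume that $E_1\ne E_2$ or $e^{i\kappa_1}\ne e^{i\kappa_2}$.

The sites of $X$ and the corners of $S$ occupy at most nine columns, which form at most eight blocks. Hence at least $\lceil2491/8\rceil=312$ consecutive columns are free of them, and the same is true of rows. Choose a rectangle $R$ that contains $X$ and $S$ and omits exactly $312$ columns and $312$ rows.

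Suppose $u\ne0$ is supported in a rectangle that contains $R$ and omits at least two rows and two columns. If $x$ is a rightmost point of the support, then $(A_iu)(x+e_1)\ne0$, because only $u(x)$ contributes. The other three directions are alike. Consequently:
\begin{quote}
(S) $A_iu$ is nonzero at two or more sites. If $A_iu$ is supported in $R$, then so is $u$.
\end{quote}
We shall prove that almost every $V\in\mathbb R^N$ has the following property:
\begin{quote}
(P) If $M_1,M_2$ are Hermitian, each $A_iM_i$ vanishes outside the rows in $X$, and (\ref{diag}) holds, then $M_i(x,y)=0$ for all $x,y\notin R$.
\end{quote}
This suffices. Property (P) does not involve the values of $V$ on $X$, so by Fubini's theorem it holds with the quantifiers of the lemma. For $M_i$ as in the lemma, write $M_i=\Psi B\Psi^\dagger$, where the columns of $\Psi$ are a basis of its range. Every $u$ in this range has $A_iu$ supported at $\alpha$. By (S), no nonzero such $u$ is supported in $R$. The columns of $\Psi$ therefore remain independent on $\Lambda\setminus R$, and (P) gives $B=0$.

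For $D\subset\Lambda$, let $A_i^D$ be the principal submatrix on $D$. Fix $V$ on $R$ so that both $A_i^R$ are invertible, which excludes only a null set. For $D\supset R$ define
\[
g_i^D:\mathbb C^X\to\mathbb C^D,\qquad g_i^Ds=(A_i^D)^{-1}s .
\]
This is a rational function of $V$ on $D\setminus R$, defined in particular when these site energies are large. Let
\[
\mathcal N_i=\{s\in\mathbb C^X:\ s=A_iu\mbox{ for some }u\mbox{ supported in }R\},
\]
and let $\mathcal U_i$ be its orthogonal complement in $\mathbb C^X$. These spaces do not depend on $V$ outside $R$. For $s\in\mathcal N_i$ we have $g_i^Ds=u$, which vanishes outside $R$.

A matrix that is rational in $V$ attains its largest rank for generic $V$. To bound this generic rank from below, we may rescale rows and take any limit of potentials. In particular, if $D\subset D'$ and $V\to\infty$ on $D'\setminus D$, then $g_i^{D'}\to g_i^D$ on $D$. Thus {\it enlarging the domain cannot lower the generic rank} of a family of amplitudes or densities measured at sites of $D$.

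{\it Step 2: all of $\mathcal U_i$ is visible on one column.} Let $R_0=R$. Obtain $R_{n+1}$ from $R_n$ by adding two rows above, two rows below, and two columns on the left. Fix $i$, and let $\rho_n$ be the generic rank of the map sending $s\in\mathcal U_i$ to the values of $g_i^{R_n}s$ on the right side of $R_n$. We claim that $\rho_{n+1}>\rho_n$ whenever $\rho_n<\dim\mathcal U_i$.

Choose $V$ on $R_n$ with rank $\rho_n$, take $s\ne0$ in the kernel, and put $\psi=g_i^{R_n}s$. If $\psi$ vanished on all four sides of $R_n$, its extension by zero would solve $A_i\psi=s$ on $\Lambda$. Then (S) would give $s\in\mathcal N_i$, which is impossible. Hence $\psi(w_0)\ne0$ at a site $w_0$ of the top, bottom or left side.

Attach a wire $w_1,\dots,w_m$ that goes two steps outward from $w_0$ and then follows the boundary of $R_{n+1}$ until it first meets the right side. Only consecutive sites of the wire are adjacent, and its only bond to $R_n$ is $w_1w_0$. Put $V=1/\epsilon$ on the wire, and take as domain the union of $R_n$ and the wire. For every source in $\mathbb C^X$, the value at $w_m$ is $c(\epsilon)$ times the value at $w_0$. Here $c(\epsilon)\ne0$, since up to a phase it is the corner entry of the inverse of a tridiagonal matrix with nonzero hopping. As $\epsilon\to0$, the values on $R_n$ tend to those given by $g_i^{R_n}$. The measurement at $w_m$, divided by $c(\epsilon)$, therefore tends to one that does not vanish on $s$. It raises the rank, and the claim follows.

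Since $\dim\mathcal U_i\le7$, the map is generically injective for $R_7$. Let $Z_n$ be the cylinder formed by all full columns that meet $R_7$ and the next $n$ columns on the right. We use $n\le294$. As $14+294=308$, the two ends of the cylinder are never adjacent. The values of $g_i^{Z_n}s$ on the last column generically determine $s\in\mathcal U_i$. For $n=0$ this follows by enlarging the domain. To pass from $n$ to $n+1$, put $V=1/\epsilon$ on the new column, where then
\[
\psi(x)=-\epsilon\,T(x,x-e_1)\,(g_i^{Z_n}s)(x-e_1)+O(\epsilon^2).
\]

{\it Step 3: three more columns give a new equation.} Let $\mathcal M$ be the real space of pairs $B=(B_1,B_2)$ of Hermitian operators on $\mathcal U_1$ and $\mathcal U_2$. Its dimension is at most $98$. Define
\[
\Phi^D(B)(x)=\sum_{i=1}^2\big(g_i^DB_i\,g_i^{D\dagger}\big)(x,x),\qquad x\in D\setminus R .
\]
We claim that if $\Phi^{Z_n}$ is not generically injective, then $\Phi^{Z_{n+3}}$ has a larger generic rank.

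Fix a generic $V$ on $Z_n\setminus R$, and take $B\ne0$ in the kernel of $\Phi^{Z_n}$. The first new column will be a barrier. The other two form a ladder $Q$, whose left column we call $\Gamma$. For $a\in\Gamma$, put $V_{a-e_1}=1/(\epsilon\eta_a)$ with real $\eta_a\ne0$. On $Q$ take any potential for which both $G_i=(A_i^Q)^{-1}$ exist. Solving first on the barrier and then on $Q$ gives
\[
(g_i^{Z_{n+3}}s)(x)=\epsilon\sum_{a\in\Gamma}G_i(x,a)\,\eta_a\,(F_is)(a)+O(\epsilon^2),\qquad x\in Q,
\]
where, with $T=T(\bm k_i)$,
\[
(F_is)(a)=T(a,a-e_1)\,T(a-e_1,a-2e_1)\,(g_i^{Z_n}s)(a-2e_1).
\]
By Step 2, $F_i$ is injective on $\mathcal U_i$. The matrices $K_i=F_iB_iF_i^\dagger$ are therefore not both zero. They depend neither on $\eta$ nor on the potential in $Q$.

As $\epsilon\to0$, the rows of $\Phi^{Z_{n+3}}$ belonging to $Z_n$ tend to those of $\Phi^{Z_n}$. A row $x\in Q$, divided by $\epsilon^2$, tends to a functional whose value on $B$ is
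\begin{equation}
\sum_i\sum_{a,b\in\Gamma}\eta_a\eta_b\,G_i(x,a)K_i(a,b)G_i(b,x). \label{probe}
\end{equation}
If this is nonzero for some $x$, some $\eta$ and some potential on $Q$, the rank increases. Suppose instead that it always vanishes. Taking $x=a$ and the coefficient of $\eta_a\eta_b$, we obtain
\begin{equation}
\sum_iG_i(a,a)\,{\rm Re}\big[K_i(a,b)G_i(b,a)\big]=0\qquad(a,b\in\Gamma) \label{ident}
\end{equation}
identically in the potential on $Q$. We show that this forces $K_1=K_2=0$.

We use the locator expansion of $G_i$ in powers of the variables $1/V_y$. A monomial $\prod_{y\in Y}V_y^{-1}$ without repeated factors comes only from self-avoiding walks whose vertex set is $Y$. Each such walk contributes $(-1)^{|Y|-1}$ times its product of hoppings. Replacing the bond from $a$ to $a+e_2$ by the detour through $a+e_1$ and $a+e_1+e_2$ multiplies this product by $q=e^{\pm2\pi i\phi}$, the sign depending on the orientation. The number $q$ is not real, so
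\begin{equation}
{\rm Re}\,\zeta={\rm Re}\,(q\zeta)=0\quad\Longrightarrow\quad\zeta=0 . \label{two}
\end{equation}

First we separate the two terms of (\ref{ident}). The Schur complement formula gives
\[
G_i(a,a)=\frac1{V_a-z_i},\qquad G_i(b,a)=\frac{r_i}{V_a-z_i},
\]
where $r_i$ and the real quantity
\[
z_i=E_i+\sum_{y,y'}T(a,y)\,(A_i^{Q\setminus\{a\}})^{-1}(y,y')\,T(y',a)
\]
do not depend on $V_a$. The functions $z_1$ and $z_2$ are different. If $E_1\ne E_2$, their constant terms differ. Otherwise, consider the ring $\Gamma$, and the same ring with the detour. Each of these two vertex sets carries exactly one cycle through all its vertices, with two orientations. Up to signs independent of $i$, the corresponding coefficients of $z_i$ are $2{\rm Re}(\omega e^{i\kappa_i})$ and $2{\rm Re}(q\omega e^{i\kappa_i})$, with a fixed phase $\omega$. If $z_1\equiv z_2$, then (\ref{two}) would give $e^{i\kappa_1}=e^{i\kappa_2}$, contrary to Step 1.

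For generic values of the other site energies, Eq.~(\ref{ident}) is thus a sum of two double poles in $V_a$ at different places. Both coefficients must vanish, so
\[
{\rm Re}\big[K_i(a,b)G_i(b,a)\big]\equiv0,\qquad i=1,2 .
\]
For $a=b$ this gives $K_i(a,a)=0$. For $a\ne b$ we may assume, by Hermiticity, that $b=a+me_2$ with $1\le m\le L_2/2$. Consider the straight segment from $a$ to $b$, and the same segment with the detour. Each vertex set carries exactly one walk between $a$ and $b$ that visits every vertex once. The two hopping products differ by the factor $e^{\pm2\pi i\phi}$, so (\ref{two}) gives $K_i(a,b)=0$. Hence $K_1=K_2=0$. This contradiction proves the claim.

{\it Step 4: conclusion.} After at most $98$ applications of Step 3, $\Phi^{Z_{294}}$ is generically injective. Hence so is $\Phi^\Lambda$. Take a $V$ for which both $A_i$ are invertible and $\Phi^\Lambda$ is injective, and let $M_i$ satisfy the hypotheses of (P). The range of $M_i$ lies in that of $g_i^\Lambda$, so $M_i=g_i^\Lambda\tilde B_i\,g_i^{\Lambda\dagger}$ with $\tilde B_i$ Hermitian on $\mathbb C^X$. Sources in $\mathcal N_i$ produce nothing outside $R$. For $x,y\notin R$ we may therefore compute $M_i(x,y)$ with the compression $B_i$ of $\tilde B_i$ to $\mathcal U_i$. Equation (\ref{diag}) gives $\Phi^\Lambda(B)=0$, so $B=0$. This is (P). \hfill$\square$
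\medskip

The remaining argument counts dimensions. With $\cos k_\mu$, $\sin k_\mu$ and $\cos2\pi\phi$ as coordinates, all sets below are semialgebraic. We use the following standard facts \cite{bcr}. A semialgebraic set is a finite union of connected smooth manifolds. Its closure and its projections are semialgebraic and have no larger dimension. A family of $d$-dimensional fibers over a base of dimension $d'$ has dimension $d+d'$. Finally, a semialgebraic null set lies in the zero set of a nonzero polynomial.

\medskip\noindent{\bf Lemma 2.} {\it There are sets $\mathcal E_\phi\subset\mathbb R^N$ of dimension at most $N-2$, forming a semialgebraic family, with the following property. For $V\notin\mathcal E_\phi$ there is at most one touching, it is exactly double, and $\delta V\mapsto P\,\delta V P$ maps onto the Hermitian operators on its eigenspace. Moreover, the potentials with any touching form a set of dimension at most $N-1$.}
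\medskip

\noindent{\it Proof.} Fix $p_1\ne p_2$. Let $P_i$ project onto $\ker A_i$, and let $m_i\ge0$ be its rank. Let $\mathcal F$ be the set of $V$ for which
\begin{equation}
\delta V\longmapsto(P_1\,\delta V P_1,\ P_2\,\delta V P_2) \label{onto}
\end{equation}
does not map onto all pairs of Hermitian operators on the two kernels. For $V\in\mathcal F$, a nonzero pair $(M_1,M_2)$ orthogonal to the image satisfies $A_iM_i=0$ and (\ref{diag}).

Suppose that $\dim\mathcal F\ge N-7$. Then $\mathcal F$ contains a manifold of dimension $N-7$. At any of its points, the tangent space projects isomorphically onto some $N-7$ of the coordinates. The projection of $\mathcal F$ that forgets the other seven sites thus has an interior point, which contradicts Lemma 1. Hence $\dim\mathcal F\le N-8$.

Hermitian matrices of nullity $m$ form a manifold of codimension $m^2$, with tangent space $\{\delta A:P\,\delta A\,P=0\}$. Outside $\mathcal F$, surjectivity of (\ref{onto}) therefore shows that the potentials with given nullities have codimension $m_1^2+m_2^2$. It follows that
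\[
\dim\big(\mathcal F\cup\{V:m_1^2+m_2^2\ge8\}\big)\le N-8 .
\]
Let $\mathcal E_\phi$ be the union of these sets over the six-dimensional family of pairs $p_1\ne p_2$. Its dimension is at most $N-2$. It contains every potential with two touchings, with an eigenvalue of multiplicity three or more, or with a failure of surjectivity. In the same way, $\{V:m_1\ge2\}$ has dimension at most $N-4$, and its union over $p_1$ has dimension at most $N-1$. \hfill$\square$
\medskip

\noindent{\it Proof of Theorem 1.} Write $\xi=(\phi,W)$. Let $\mathcal Y$ be the closure in $\Pi\times\mathbb R^N$ of
\[
\{(\xi,f):V^0+Wf\in\mathcal E_\phi\}.
\]
Its dimension is at most $\dim\Pi+N-2$. For generic $f$, the fiber $\mathcal Y_f$ is therefore empty if $\Pi$ is a line, and finite if $\Pi$ is the half-strip.

Outside $\mathcal Y$ there is at most one touching. It is double, and $\partial\bm h/\partial f$ has rank three there, by Lemma 2. The triples $(\bm k,\xi,f)$ with a touching thus form a manifold of codimension three. By Sard's theorem, the critical values of its projection to $f$ form a null set, which is also semialgebraic. For every other $f$, the derivative of $\bm h$ in the variables $(\bm k,\xi)$ alone has rank three at each touching with $\xi\notin\mathcal Y_f$.

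On a line this is Eq.~(\ref{weyl}). The touchings are then isolated, and a discrete semialgebraic set is finite. This proves (a).

On the half-strip, the touchings form a smooth curve in $(\bm k,\xi)$ space, with tangent $\ker d\bm h$. Its projection to $\Pi\setminus\mathcal Y_f$ is injective, and it is proper because the Brillouin zone is compact. The set where the differential of the projection vanishes is semialgebraic. By injectivity it contains no arc, so it is finite. After its image is removed, the projection is an embedding. If a path crosses the image transversally, then $\ker d\bm h$ does not lie in the three-dimensional space spanned by the momenta and the direction of the path. This gives (\ref{weyl}) and proves (b).

For (c) we use the usual monopole argument \cite{simon,bell,drouot}. If $n\ne j$, the projection onto the lowest $n$ bands remains smooth through the crossing, so $\sigma_n$ is constant. For $n=j$ it is smooth except at the Weyl point. By Stokes' theorem, $\Delta\sigma_j$ is its Chern number on a small sphere around that point. The lowest $j-1$ bands extend over the enclosed ball and contribute zero. Band $j$ is the pullback of the Hopf bundle by $\bm h/|\bm h|$, a map of degree $\pm1$ by (\ref{weyl}). Thus $\Delta\sigma_j=\pm1$, and $C_n=\sigma_n-\sigma_{n-1}$ gives the rest. \hfill$\square$
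\medskip

\noindent{\it Proof of Theorem 2.} The absence of touchings is part of Lemma 2. Fix $\alpha$ and $p_1$. Suppose that $\ker A_1$ is spanned by a vector $u$ with $u(\alpha)=0$. Then there is a vector $\chi\perp u$ with $A_1\chi=\delta_\alpha$. Differentiating the eigenvalue equation gives
\[
\delta u(\alpha)=-\sum_x\overline{\chi(x)}\,u(x)\,\delta V_x .
\]
If this map is not onto $\mathbb C$, then for some $c\ne0$ the matrix $M_1=c\,u\chi^\dagger+\bar c\,\chi u^\dagger$ has zero diagonal. It is nonzero, and $A_1M_1$ vanishes outside row $\alpha$. With $M_2=0$ and any $p_2\ne p_1$, it violates the conclusion of Lemma 1 for every $X$ containing $\alpha$.

The potentials for which this happens have dimension at most $N-7$. Otherwise, as in Lemma 2, a projection forgetting six sites would have an interior point, and we could enlarge these sites to a set $X$ containing $\alpha$. The union over $p_1$ and $\alpha$ has dimension at most $N-4$. Remove its closure, together with the potentials having a touching. On the remaining open set, $(\bm k,V)\mapsto u_n(\bm k;\alpha)$ is a submersion at its zeros, in any smooth local gauge. By Sard's theorem, for generic $V$ its derivative in $\bm k$ is invertible at every zero. Such a zero has winding number $\pm1$. \hfill$\square$
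\medskip

We turn to the anomalous transitions. Fix $\phi$ and $j$, and suppose that at $W=0$ there is a gap above band $j$ with $\sigma_j=m$. For large $W$ and distinct $f_x$, the hopping can be turned off without closing any gap, so $\sigma_j=0$. By Theorem 1, {\it almost every sample takes each integer value between $m$ and $0$ on an open interval of $W$.} It does so by unit steps, however large the cell. The theorem also constrains the ensemble.

\medskip\noindent{\bf Corollary.} {\it Let the $f_x$ be independent and uniform on $[-1/2,1/2]$. The distribution of $\sigma_j$, and hence its average, is continuous in $W>0$. The values having positive probability form a set of consecutive integers, and this set can only grow with $W$.}
\medskip

\noindent{\it Proof.} The potentials without a touching form an open semialgebraic set of full measure. On it $\sigma_j$ is locally constant, and so takes finitely many values. The probability of a value is the fraction of the open cube $V^0+W(-1/2,1/2)^N$ on which it is taken. This fraction is continuous in $W$. It is positive exactly when the value occurs somewhere in the cube, and the cubes are nested. Now take two potentials $V',V''$ in the cube, neither with a touching. Apply Theorem 1 with background $V'$ and a generic $f$ close to $V''-V'$. The segment from $V'$ to $V'+f$ stays in the cube and realizes every integer between $\sigma_j(V')$ and $\sigma_j(V'')$. \hfill$\square$
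\medskip

In particular, the clean value $m$ keeps a positive probability at every $W$. Each intermediate plateau is present in almost every sample, but there is no $W$ at which almost all samples lie on it. This is a precise form of the distinction between a sample and the ensemble drawn in Ref.~\cite{him}.

We close with comments on the size of the cell. Theorem 1 is false without a condition on it. Take the $3\times1$ cell with $\phi=1/3$, $V^0=0$ and distinct $f_x$. In the Landau gauge, $H(\bm k)$ describes a ring of three sites with twist $k_1$ and diagonal entries
\[
Wf_x+2\cos(k_2+2\pi x/3).
\]
At a touching, $H-E$ has rank one. Its off-diagonal entries have equal modulus, so its diagonal entries must coincide. The cosine vector runs over the circle of radius $\sqrt6$ in the plane of zero mean. Hence touchings occur only at $W=\sqrt6/\|f-\bar f\|$, where $\bar f$ is the mean of $f$. At that value the lower gap closes at $k_1=0$, and the upper gap closes at $k_1=\pi$. The Chern numbers pass directly from the clean values $\pm(1,-2,1)$ \cite{tknn} to $(0,0,0)$. The middle one changes by two in every such sample.

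The bound $2500$ has not been optimized, and our proof does not cover the $8\times8$ and $24\times24$ cells simulated in Ref.~\cite{him}. Nor do we bound the widths of the intermediate plateaus from below. Whether they stay finite in the infinite-size limit, as the floating picture predicts, is not decided here. What the theorem shows is that a direct transition in that limit could arise only through the accumulation of distinct unit steps.

\begin{thebibliography}{99}
\bibitem{float} D. E. Khmelnitskii, Phys. Lett. A {\bf 106}, 182 (1984); R. B. Laughlin, Phys. Rev. Lett. {\bf 52}, 2304 (1984).
\bibitem{klz} S. Kivelson, D.-H. Lee and S.-C. Zhang, Phys. Rev. B {\bf 46}, 2223 (1992).
\bibitem{song} S.-H. Song {\it et al.}, Phys. Rev. Lett. {\bf 78}, 2200 (1997).
\bibitem{sheng} D. N. Sheng and Z. Y. Weng, Phys. Rev. Lett. {\bf 78}, 318 (1997).
\bibitem{huck} B. Huckestein, Phys. Rev. Lett. {\bf 84}, 3141 (2000).
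\bibitem{him} Y. Hatsugai, K. Ishibashi and Y. Morita, Phys. Rev. Lett. {\bf 83}, 2246 (1999).
\bibitem{ass} J. E. Avron, R. Seiler and B. Simon, Phys. Rev. Lett. {\bf 51}, 51 (1983).
\bibitem{simon} B. Simon, Phys. Rev. Lett. {\bf 51}, 2167 (1983).
\bibitem{bell} J. Bellissard, {\it Change of the Chern number at band crossings}, arXiv:cond-mat/9504030.
\bibitem{drouot} A. Drouot, {\it Ubiquity of conical points in topological insulators}, arXiv:2004.07068.
\bibitem{vnw} J. von Neumann and E. Wigner, Phys. Z. {\bf 30}, 467 (1929).
\bibitem{hk} Y. Hatsugai and M. Kohmoto, Phys. Rev. B {\bf 42}, 8282 (1990); M. Oshikawa, Phys. Rev. B {\bf 50}, 17357 (1994).
\bibitem{fk} M. Faust and I. Kachkovskiy, {\it Absence of flat bands for discrete periodic graph operators with generic potentials}, arXiv:2509.01927. That work also uses an expansion at large potential to prove a generic statement.
\bibitem{ty} Z. Tao and M. Yang, {\it Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate}, arXiv:2608.30189.
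\bibitem{arnold} V. I. Arnold, Funct. Anal. Appl. {\bf 6}, 94 (1972); Y. Colin de Verdi\`ere, Comment. Math. Helv. {\bf 63}, 184 (1988).
\bibitem{ag} L. Alon and M. Goresky, {\it Morse theory for discrete magnetic operators and nodal count distribution for graphs}, arXiv:2212.00830.
\bibitem{tknn} D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. {\bf 49}, 405 (1982); M. Kohmoto, Ann. Phys. (N.Y.) {\bf 160}, 343 (1985); Q. Niu, D. J. Thouless and Y.-S. Wu, Phys. Rev. B {\bf 31}, 3372 (1985).
\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry} (Springer, Berlin, 1998), Chaps. 2 and 9.
\end{thebibliography}
\end{document}
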